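\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\au{\underline{A}}
\newcommand\hw{\underline{Hw}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\cp{\mathcal{P}}
\newcommand\cq{\mathcal{Q}}
\newcommand\z{\mathbb{Z}}
\newcommand\ff{\mathbb{F}}
\newcommand\lan{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\id{id}
\DeclareMathOperator\kar{Kar}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\rk{rk}

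\begin{document}

\title{On weight lifting without Ore conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a weight structure on a triangulated category $\cu$, and let $\du$ be the subcategory strongly generated by the cones of a set $S$ of morphisms in the heart. Bondarko and Sosnilo proved that $\cu\to\cu/\du$ has the left (resp.\ right) weight lifting property if $S$ satisfies the left (resp.\ right) Ore condition. We prove that both properties hold for every $S$, and that objects with weights in an interval $[a,b]$, $a<b$, lift to objects with weights in the same interval.

We also give necessary and sufficient conditions for weight lifting when $\du$ is not of this form. Weight-exactness of the localization suffices for the left property in the presence of countable coproducts, but not in general. For every $n$ we construct a weight-exact localization of the perfect complexes over a finite-dimensional algebra, and an object of weight $0$ in it none of whose lifts has weights greater than $-n$ only.
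\end{abstract}

\tableofcontents

\section{Introduction}

Let $R$ be a ring, and let $\sigma^{-1}R$ be obtained from it by universally inverting a set $\sigma$ of matrices. Suppose that a bounded complex of finitely generated projective $R$-modules becomes, over $\sigma^{-1}R$, homotopy equivalent to a complex of projectives concentrated in degrees $0,\dots,n$, where $n\ge 1$. Is there a complex over $R$ that is concentrated in these degrees and has the same localization up to homotopy? For a general $\sigma$ one cannot clear denominators. Nevertheless, the answer is always positive (Corollary \ref{ccohn}).

This is an instance of a problem on the weight structures of Bondarko \cite{bws} and Pauksztello \cite{pauk}. Let $w$ be a weight structure on $\cu$, and let $L:\cu\to\cu'=\cu/\du$ be a Verdier localization. One says that $w$ \emph{descends} to $\cu'$ if $L$ is weight-exact for some weight structure $w'$ on $\cu'$. In this case the elements of $\cu'_{w'\ge0}$ are the retracts of the elements of $L(\cu_{w\ge0})$, and one would like to dispense with the retracts. Following Bondarko and Sosnilo \cite{bslift}, we say that $(\cu,w,\du)$ has the \emph{left weight lifting property} if $w$ descends and every $X$ with $L(X)\in\cu'_{w'\ge0}$ fits into a distinguished triangle
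$$T\to X\to Q\to T[1],\qquad T\in\du,\quad Q\in\cu_{w\ge0}.$$
The \emph{right} property is the dual one.

\begin{question}[cf.\ {\cite[Question 1.1]{bslift}}]\label{q}
Which triples $(\cu,w,\du)$ have these properties? Do they hold whenever $w$ descends?
\end{question}

By \cite{bsloc}, $w$ descends if $\du=\lan\co(S)\ra$ for a set $S$ of morphisms in the heart $\hw$. The main result of \cite{bslift}, Theorem 3.3.1, gives the left weight lifting property for such a $\du$ provided that $S$ satisfies the left Ore condition. Under both Ore conditions, Proposition 3.3.3(2) of that paper lifts objects of weight $0$ to $\cu_{[-1,0]}$. The later papers \cite{bssmash} and \cite{bsh} extend the results on descent and on hearts to categories with coproducts, and \cite[Theorem 3.1.3]{bssmash} contains a criterion for descent. We are not aware of any weakening of the Ore hypothesis in the lifting theorem.

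We answer Question \ref{q} as follows.

\begin{enumerate}
\item \emph{No condition on $S$ is needed} (Theorem \ref{tcones}). For every $S$, the subcategory $\du=\lan\co(S)\ra$ has both lifting properties, and $\cu'_{[a,b]}$ is the essential image of $\cu_{[a,b]}$ for all $a<b$. The same holds for the localizing subcategory generated by $\co(S)$ if $w$ is smashing. The inequality $a<b$ cannot be relaxed.

\item \emph{There is an exact criterion} (Theorem \ref{tcrit}). If the objects of $\du$ are bounded below, then the left weight lifting property is equivalent to the condition
\begin{quote}
(LF) every morphism from an object of $\du$ to an element of $\cu_{w\ge0}$ factors through an element of $\du\cap\cu_{w\ge-1}$.
\end{quote}
It is enough to test (LF) on generators of $\du$. For an arbitrary thick subcategory of an essentially small $\cu$ there is exactly one further obstruction. It lies in a Grothendieck group and can be non-zero.

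\item \emph{Descent suffices in the presence of coproducts, but not in general.} If $\cu$, $\du$ and $\cu_{w\ge0}$ are closed under countable coproducts, then the left weight lifting property is equivalent to descent (Theorem \ref{tcopr}). For bounded weight structures this is false, even if one only asks for a lift up to isomorphism in $\cu'$ and allows a fixed loss of weight (Theorem \ref{tcount}).
\end{enumerate}

The proof in \cite{bslift} removes the negative weights of $X$ one at a time. We argue with the whole class $\ce$ of objects admitting a triangle as above. Condition (LF) says precisely that $\ce$ is extension-closed, and the lifting property says that $\ce$ is also closed under retracts. To pass from the first statement to the second we use a swindle with the objects $X\oplus X[1]$. This device is well known from the study of dense subcategories \cite{thom,neebook}. Versions of it were applied to weight structures by Schn\"urer \cite{schn} and in \cite[\S2.1]{bssmash}.

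The paper is organized as follows. In \S\ref{sprel} we fix notation and recall the facts that we use. In \S\ref{slift} we prove the positive results. In \S\ref{sex} we construct the counterexamples and treat localizations of rings.

\section{Preliminaries}\label{sprel}

In \S\ref{snot} we list our conventions. In \S\ref{sws} and \S\ref{sloc} we recall weight structures and their behaviour under localizations.

\subsection{Some notation and conventions}\label{snot}

\begin{itemize}
\item $\cu$ is a triangulated category. All subcategories are strictly full, and we identify them with their classes of objects.

\item For classes $\cp,\cq$ of objects, $\cp\perp\cq$ means that all morphisms from elements of $\cp$ to elements of $\cq$ vanish. The class of retracts of elements of $\cp$ in the ambient category is denoted by $\kar(\cp)$. A triangulated subcategory $\du$ is \emph{thick} if $\du=\kar(\du)$.

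\item $\cp\star\cq$ is the class of those $X$ that fit into a distinguished triangle $P\to X\to Q\to P[1]$ with $P\in\cp$ and $Q\in\cq$. We call such an $X$ an \emph{extension} of $Q$ by $P$. The operation $\star$ is associative \cite[Lemma 1.3.10]{bbd}. A class $\cp$ is \emph{extension-closed} if $0\in\cp$ and $\cp\star\cp\subset\cp$.

\item $\lan B\ra$ is the smallest triangulated subcategory containing a class $B$; it is said to be \emph{strongly generated} by $B$. It is the smallest extension-closed class containing all $B[i]$, $i\in\z$.

\item Complexes are indexed homologically.
\end{itemize}

\subsection{Weight structures: a reminder}\label{sws}

\begin{defi}
A \emph{weight structure} $w$ on $\cu$ consists of two classes $\cu_{w\le0}$ and $\cu_{w\ge0}$ that are closed under retracts and have the following properties. Writing $\cu_{w\le i}=\cu_{w\le0}[i]$ and $\cu_{w\ge i}=\cu_{w\ge0}[i]$, we have
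$$\cu_{w\le0}\subset\cu_{w\le1},\quad \cu_{w\ge1}\subset\cu_{w\ge0},\quad \cu_{w\le0}\perp\cu_{w\ge1},\quad \cu=\cu_{w\le0}\star\cu_{w\ge1}.$$
\end{defi}

Thus for every $X$ and $i$ one can choose a distinguished triangle
$$w_{\le i}X\to X\to w_{\ge i+1}X\to (w_{\le i}X)[1]$$
with $w_{\le i}X\in\cu_{w\le i}$ and $w_{\ge i+1}X\in\cu_{w\ge i+1}$.

We put $\cu_{[a,b]}=\cu_{w\ge a}\cap\cu_{w\le b}$; the \emph{heart} is $\hw=\cu_{[0,0]}$. The \emph{bounded below} and the \emph{bounded above} objects form the thick subcategories $\cu_+=\bigcup_i\cu_{w\ge i}$ and $\cu_-=\bigcup_i\cu_{w\le i}$. One calls $w$ \emph{bounded} if $\cu=\cu_+=\cu_-$.

For a regular cardinal $\alpha$, one calls $w$ \emph{$\alpha$-smashing} if $\cu$ has coproducts of fewer than $\alpha$ objects and $\cu_{w\ge0}$ is closed under them. If this holds for all small coproducts, $w$ is \emph{smashing}.

The following facts are due to \cite{bws}; see also \cite[Proposition 1.2.4]{bssmash}.

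\begin{pr}\label{pbw}
\begin{enumerate}
\item Interchanging the two classes gives a weight structure on $\cu^{op}$.
\item Both classes are extension-closed, and $\cu_{w\le0}$ is closed under all coproducts that exist in $\cu$.
\item $\cu_{[0,1]}$ is the class of cones of $\hw$-morphisms.
\item If $X\in\cu_{[a,b]}$ and $a\le i<b$, then $w_{\le i}X\in\cu_{[a,i]}$ and $w_{\ge i+1}X\in\cu_{[i+1,b]}$.
\end{enumerate}
\end{pr}

Our examples use the \emph{stupid} weight structure on the homotopy category of bounded (or bounded below) complexes over an idempotent complete additive category. Its class $\cu_{[a,b]}$ consists of the complexes homotopy equivalent to ones concentrated in degrees $a,\dots,b$, and similarly for $\cu_{w\ge a}$ and $\cu_{w\le b}$.

\subsection{On localizations and the descent of weights}\label{sloc}

From now on $w$ is a weight structure on $\cu$, and $\du\subset\cu$ is a triangulated subcategory, not necessarily thick. We assume that $\cu'=\cu/\du$ is locally small and write $L:\cu\to\cu'$ for the localization functor. We put
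$$\du_{\ge i}=\du\cap\cu_{w\ge i},\qquad \du_{\le i}=\du\cap\cu_{w\le i}.$$

A \emph{$\du$-equivalence} is a morphism whose cone belongs to $\du$. By the octahedron axiom, if two of $s,t,ts$ are $\du$-equivalences, then so is the third. We use the following properties of $L$ (see \cite[\S2.1]{neebook}).
\begin{itemize}
\item Every morphism $L(X)\to L(Y)$ has the form $L(s)^{-1}L(f)$, where $f:X\to Y'$, and $s:Y\to Y'$ is a $\du$-equivalence.
\item $L(f)=0$ if and only if $f$ factors through an object of $\du$, and if and only if $sf=0$ for some $\du$-equivalence $s$.
\item $L(f)$ is invertible if and only if $\co(f)\in\kar(\du)$.
\end{itemize}

We say that $w$ \emph{descends} if there is a weight structure $w'$ on $\cu'$ such that $L(\cu_{w\le0})\subset\cu'_{w'\le0}$ and $L(\cu_{w\ge0})\subset\cu'_{w'\ge0}$. The next lemma is standard; cf.\ \cite[Proposition 3.1.1]{bssmash}.

\begin{lem}\label{ldesc}
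$w$ descends if and only if $L(\cu_{w\le-1})\perp L(\cu_{w\ge0})$. In this case $\cu'_{w'\ge0}=\kar(L(\cu_{w\ge0}))$ and $\cu'_{w'\le0}=\kar(L(\cu_{w\le0}))$.
\end{lem}
\begin{proof}
The orthogonality is clearly necessary. If it holds, then the two classes of retracts satisfy the axioms, because $L$ is surjective on objects.

If $w$ descends and $L(X)\in\cu'_{w'\ge0}$, then $L$ kills the morphism $w_{\le-1}X\to X$. Hence $L(X)$ is a retract of $L(w_{\ge0}X)$. The last equality is dual.
\end{proof}

The class $\du\star\cu_{w\ge0}$ consists of the objects that admit a $\du$-equivalence to an element of $\cu_{w\ge0}$. So the left and the right weight lifting properties say that $w$ descends and that, respectively,
$$L^{-1}(\cu'_{w'\ge0})=\du\star\cu_{w\ge0},\qquad L^{-1}(\cu'_{w'\le0})=\cu_{w\le0}\star\du .$$

\section{On the existence of weight liftings}\label{slift}

In \S\ref{sretr} we reduce weight lifting to a question on retracts. In \S\ref{sfact} we study the factorization conditions. In \S\ref{smain} we prove the main theorems.

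\subsection{Two lemmas on retracts}\label{sretr}

\begin{lem}\label{lkar}
If $w$ descends, then $L^{-1}(\cu'_{w'\ge0})=\kar(\du\star\cu_{w\ge0})$.
\end{lem}
\begin{proof}
The inclusion $\supset$ is clear. Let $L(X)\in\cu'_{w'\ge0}$, and choose a distinguished triangle
$$Q[-1]\xrightarrow{\partial}Z\xrightarrow{i}X\xrightarrow{j}Q,\qquad Z\in\cu_{w\le-1},\quad Q\in\cu_{w\ge0}.$$
Since $L(i)=0$, we have $i=gf$ for some $f:Z\to T$ and $g:T\to X$ with $T\in\du$. Complete $f\partial$ to a distinguished triangle
$$Q[-1]\xrightarrow{f\partial}T\xrightarrow{t}Y\xrightarrow{p}Q.$$
Then $Y\in\du\star\cu_{w\ge0}$, and there is $\phi:X\to Y$ with $\phi i=tf$ and $p\phi=j$.

As $gf\partial=i\partial=0$, we have $g=\psi t$ for some $\psi:Y\to X$. Now $\psi\phi i=gf=i$, so $\id_X-\psi\phi=hj$ for some $h:Q\to X$. Therefore $(\psi+hp)\phi=\id_X$, and $X$ is a retract of $Y$.
\end{proof}

The following lemma is the swindle mentioned in the introduction.

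\begin{lem}\label{lswindle}
Let $\ce$ be an extension-closed class and $X\in\kar(\ce)$.

1. If $\ce[1]\subset\ce$, then $X\oplus X[1]\in\ce$.

2. If $\ce[1]\subset\ce$ and $X[n]\in\ce$ for some $n\ge0$, then $X\in\ce$.

3. Suppose that $\cu$ has countable coproducts and $\ce$ is closed under them. If $\ce[1]\subset\ce$ or $\ce[-1]\subset\ce$, then $X\in\ce$.
\end{lem}
\begin{proof}
Choose $X'$ such that $Y=X\oplus X'\in\ce$.

1. The object $X\oplus X[1]$ is a cone of $0\oplus\id_{X'}:Y\to Y$. Hence it is an extension of $Y[1]$ by $Y$.

2. Every $X[i]$ with $i\ge0$ lies in $\kar(\ce)$, so by induction it suffices to treat $n=1$. Then $X[2]\in\ce$, and we apply assertion 1 to the distinguished triangle $X\oplus X[1]\to X\to X[2]$.

3. Let $W\in\ce$ be the coproduct of countably many copies of $Y$. Then $W\cong X\oplus W$. So there are split distinguished triangles $W\to W\to X$ and $X\to W\to W$. Thus $X$ is an extension of $W[1]$ by $W$, and also an extension of $W$ by $W[-1]$.
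\end{proof}

\subsection{The factorization conditions}\label{sfact}

\begin{defi}
We consider the following two mutually dual conditions on $\du$.

(LF) Every morphism from an object of $\du$ to an element of $\cu_{w\ge0}$ factors through an element of $\du_{\ge-1}$.

(RF) Every morphism from an element of $\cu_{w\le0}$ to an object of $\du$ factors through an element of $\du_{\le1}$.
\end{defi}

\begin{pr}\label{pfact}
Let $B\subset\du$ be a class such that $\du\subset\kar\lan B\ra$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] (LF) holds.
\item[(b)] For every $m\in\z$, every morphism from an element of $B$ to an element of $\cu_{w\ge m}$ factors through an element of $\du_{\ge m-1}$.
\item[(c)] $\cu_{w\ge0}\star\du\subset\du\star\cu_{w\ge0}$.
\item[(d)] $\du\star\cu_{w\ge0}$ is extension-closed.
\end{enumerate}
If they hold, then $w$ descends. Moreover, for any $X$ and any $Q\in\cu_{w\ge m}$, every morphism $L(X)\to L(Q)$ then has the form $L(s)^{-1}L(f)$, where $f:X\to Q'$, the morphism $s:Q\to Q'$ is a $\du$-equivalence, and $Q'\in\cu_{w\ge m}$.
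\end{pr}
\begin{proof}
Let $u:T\to Q$ be a morphism with $Q\in\cu_{w\ge0}$. We first claim that $u$ factors through an element of $\du_{\ge-1}$ if and only if
\begin{equation}\label{ekill}
su=0\ \text{ for some $\du$-equivalence $s:Q\to Q'$ with }Q'\in\cu_{w\ge0}.
\end{equation}
Indeed, consider a distinguished triangle $U\to Q\xrightarrow{s}Q'\to U[1]$ with $U\in\du$. Since $\cu_{w\ge0}$ is extension-closed, $U\in\cu_{w\ge-1}$ if and only if $Q'\in\cu_{w\ge0}$. Also, $u$ factors through $U\to Q$ if and only if $su=0$. This proves the claim.

Call $T$ \emph{good} if (\ref{ekill}) holds for every morphism $u$ from $T$ to an element of $\cu_{w\ge0}$. Thus (LF) says that all objects of $\du$ are good.

(a)$\Leftrightarrow$(b). Condition (b) says that all shifts of elements of $B$ are good, so it follows from (a). For the converse, note that retracts of good objects are good. It remains to check that good objects are closed under extensions.

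Let $T_1\xrightarrow{i}T\xrightarrow{p}T_2$ be a distinguished triangle with $T_1,T_2$ good, and let $u:T\to Q$ with $Q\in\cu_{w\ge0}$. Choose $s_1$ as in (\ref{ekill}) with $s_1ui=0$. Then $s_1u=u_2p$ for some $u_2$. Choose $s_2$ as in (\ref{ekill}) with $s_2u_2=0$. The $\du$-equivalence $s_2s_1$ kills $u$.

(a)$\Leftrightarrow$(c). The elements of $\cu_{w\ge0}\star\du$ are the objects $Y$ occurring in distinguished triangles $T\xrightarrow{u}Q\xrightarrow{t}Y\to T[1]$ with $T\in\du$ and $Q\in\cu_{w\ge0}$. If $s$ is as in (\ref{ekill}), then $s=s't$ for some $s':Y\to Q'$. This $s'$ is a $\du$-equivalence since $s$ and $t$ are. Conversely, if $s':Y\to Q'$ is a $\du$-equivalence with $Q'\in\cu_{w\ge0}$, then $s=s't$ satisfies (\ref{ekill}).

(c)$\Leftrightarrow$(d). By associativity, (c) gives
$$\du\star\cu_{w\ge0}\star\du\star\cu_{w\ge0}\subset\du\star\du\star\cu_{w\ge0}\star\cu_{w\ge0}=\du\star\cu_{w\ge0}.$$
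The converse holds because $\du\star\cu_{w\ge0}$ contains both $\du$ and $\cu_{w\ge0}$.

Now assume these conditions. Write a morphism $L(X)\to L(Q)$ as $L(t)^{-1}L(g)$, where $t:Q\to Y$ is a $\du$-equivalence. By a shift of (c) there is a $\du$-equivalence $s':Y\to Q'$ with $Q'\in\cu_{w\ge m}$. We take $s=s't$ and $f=s'g$. If $X\in\cu_{w\le m-1}$, then $f=0$. Hence $w$ descends by Lemma \ref{ldesc}.
\end{proof}

\begin{rema}
1. A special case of (\ref{ekill}) occurs in \cite[Lemma 3.2.2]{bslift}, where it is deduced from the Ore condition.

2. (LF) holds for $\du$ if and only if it holds for $\kar(\du)$. One implication follows from (b). For the other, if a morphism factors through $U\in\kar(\du)\cap\cu_{w\ge-1}$, then it factors through $U\oplus U[1]$. This object lies in $\du_{\ge-1}$ by Lemma \ref{lswindle}(1).
\end{rema}

The hypothesis of the next lemma is called the existence of \emph{weak weight decompositions} inside $\du$ in \cite{bslift}.

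\begin{lem}\label{lweak}
If $\du=\du_{\le0}\star\du_{\ge0}$, then (LF) and (RF) hold.
\end{lem}
\begin{proof}
Every $T\in\du$ fits into a distinguished triangle $T'\to T\to T''$ with $T'\in\du_{\le-1}$ and $T''\in\du_{\ge-1}$. Since $T'\perp\cu_{w\ge0}$, every morphism from $T$ to an element of $\cu_{w\ge0}$ factors through $T''$. Condition (RF) is dual.
\end{proof}

\subsection{The lifting theorems}\label{smain}

\begin{theo}\label{tcrit}
1. The left weight lifting property implies (LF).

2. If (LF) holds, then $w$ descends, and every $X\in\cu_+$ with $L(X)\in\cu'_{w'\ge0}$ belongs to $\du\star\cu_{w\ge0}$.

3. If $\du\subset\cu_+$ (for instance, if $w$ is bounded), then the left weight lifting property is equivalent to (LF).

4. Let $\cu$ be essentially small and $\du$ be thick. Then the left weight lifting property holds if and only if (LF) holds and the homomorphism $K_0(\cu_+)\to K_0(\cu'_+)$ is surjective.

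The dual statements hold for the right weight lifting property and (RF).
\end{theo}
\begin{proof}
Put $\ce=\du\star\cu_{w\ge0}$. Then $\ce[1]\subset\ce$ and $\cu_{w\ge0}\subset\ce$.

1. The class $\ce=L^{-1}(\cu'_{w'\ge0})$ is extension-closed, so Proposition \ref{pfact} applies.

2. By Proposition \ref{pfact}, $w$ descends and $\ce$ is extension-closed. By Lemma \ref{lkar}, $X\in\kar(\ce)$. Since $X$ is bounded below, $X[n]\in\cu_{w\ge0}\subset\ce$ for some $n\ge0$. Hence $X\in\ce$ by Lemma \ref{lswindle}(2).

3. Assume (LF). We have $\ce\subset\cu_+$, so Lemma \ref{lkar} shows that every $X$ with $L(X)\in\cu'_{w'\ge0}$ is bounded below. It remains to apply assertions 1 and 2.

4. If the lifting property holds, then $\cu_+\to\cu'_+$ is essentially surjective. So both conditions are necessary.

Conversely, assume them, and let $\cf\subset\cu'_+$ be the essential image of $\cu_+$. By the last statement of Proposition \ref{pfact}, every morphism in $\cf$ is isomorphic to the image of a morphism in $\cu_+$. Hence $\cf$ is triangulated. Moreover, $\kar(\cf)=\cu'_+$ by Lemma \ref{ldesc}. In this situation Thomason's theorem \cite[Theorem 2.1 and Lemma 2.2]{thom} says that an object of $\cu'_+$ belongs to $\cf$ if and only if its class lies in the image of $K_0(\cf)$. Thus $\cf=\cu'_+$.

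So, if $L(X)\in\cu'_{w'\ge0}$, then there is an isomorphism $L(X)\to L(Q)$ with $Q\in\cu_+$. Write it as $L(s)^{-1}L(f)$ with $f:X\to Q'$ and $Q'\in\cu_+$. Since $\du$ is thick, $f$ is a $\du$-equivalence. By assertion 2 we have $Q'\in\ce$, whence $X\in\ce$.
\end{proof}

\begin{theo}\label{tcopr}
Suppose that $\cu$ has countable coproducts and $\du$ is closed under them.

1. The right weight lifting property is equivalent to (RF).

2. If $\cu_{w\ge0}$ is also closed under countable coproducts, then the left weight lifting property holds if and only if $w$ descends.
\end{theo}
\begin{proof}
1. Necessity is the dual of Theorem \ref{tcrit}(1). Assume (RF), and put $\ce=\cu_{w\le0}\star\du$. By the duals of Proposition \ref{pfact} and Lemma \ref{lkar}, $w$ descends, $\ce$ is extension-closed, and $L^{-1}(\cu'_{w'\le0})=\kar(\ce)$. We have $\ce[-1]\subset\ce$. Coproducts of distinguished triangles are distinguished, so $\ce$ is closed under countable coproducts. Hence $\kar(\ce)=\ce$ by Lemma \ref{lswindle}(3).

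2. Suppose that $w$ descends and $L(X)\in\cu'_{w'\ge0}$. Put $X_0=X$. Given $X_i$ with $L(X_i)\in\cu'_{w'\ge0}$, the morphism $w_{\le-1}X_i\to X_i$ is killed by $L$. So it is killed by a $\du$-equivalence $X_i\to X_{i+1}$, which therefore factors through $Q_i=w_{\ge0}X_i$. We obtain a sequence
$$X_0\to Q_0\to X_1\to Q_1\to\cdots.$$

Let $X_\infty$ be a homotopy colimit of the $X_i$. Passing to a subsequence does not change homotopy colimits \cite[Lemma 1.7.1]{neebook}. Hence $X_\infty$ is a cone of an endomorphism of $\coprod Q_i$, and so $X_\infty\in\cu_{w\ge0}$.

The functor $L$ respects countable coproducts \cite[Lemma 3.2.10]{neebook} and inverts all the morphisms $X_i\to X_{i+1}$. Thus it inverts $X\to X_\infty$ \cite[Lemma 1.6.6]{neebook}. Since $\du$ is thick by Lemma \ref{lswindle}(3), this morphism is a $\du$-equivalence.
\end{proof}

We can now remove the Ore conditions from \cite[Theorem 3.3.1]{bslift}.

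\begin{theo}\label{tcones}
Let $S$ be an arbitrary class of $\hw$-morphisms. Assume one of the following.
\begin{enumerate}
\item[(a)] $\du=\lan\co(S)\ra$.
\item[(b)] $w$ is $\alpha$-smashing for an uncountable regular $\alpha$ (resp.\ smashing), and $\du$ is the smallest triangulated subcategory that contains $\co(S)$ and is closed under coproducts of fewer than $\alpha$ objects (resp.\ under all small coproducts).
\end{enumerate}
Then the following statements hold.

1. $(\cu,w,\du)$ has both weight lifting properties. More precisely,
$$L^{-1}(\cu'_{w'\ge0})=\du_{\le0}\star\cu_{w\ge0},\qquad L^{-1}(\cu'_{w'\le0})=\cu_{w\le0}\star\du_{\ge0}.$$

2. Let $a<b$. If $X\in\cu_{w\le b}$ and $L(X)\in\cu'_{w'\ge a}$, then there is a $\du$-equivalence $X\to Y$ with $Y\in\cu_{[a,b]}$.

3. For all $a<b$, the class $\cu'_{[a,b]}$ is the essential image of $\cu_{[a,b]}$. In particular, every object of $\hw'$ lifts both to $\cu_{[-1,0]}$ and to $\cu_{[0,1]}$.
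\end{theo}
\begin{proof}
1. We first recall why $\du=\du_{\le0}\star\du_{\ge0}$ (cf.\ \cite{bsloc,bssmash}). Since $\du_{\le0}\perp\du_{\ge0}[1]$, every extension of an element of $\du_{\le0}$ by an element of $\du_{\ge0}$ splits. Hence $\du_{\ge0}\star\du_{\le0}\subset\du_{\le0}\star\du_{\ge0}$, and by associativity $\du_{\le0}\star\du_{\ge0}$ is extension-closed.

For $s\in S$, the object $\co(s)[i]$ lies in $\du_{\le0}$ if $i<0$, and in $\du_{\ge0}$ if $i\ge0$. In case (b), the class $\du_{\le0}\star\du_{\ge0}$ is also closed under the coproducts in question. So in both cases this class is the whole of $\du$.

By Lemma \ref{lweak}, (LF) and (RF) hold. In case (a) we have $\du\subset\cu_+\cap\cu_-$, so Theorem \ref{tcrit}(3) and its dual give both lifting properties. In case (b) they follow from Proposition \ref{pfact} and Theorem \ref{tcopr}. Lastly,
$$\du\star\cu_{w\ge0}=\du_{\le0}\star\du_{\ge0}\star\cu_{w\ge0}=\du_{\le0}\star\cu_{w\ge0},$$
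and dually.

2. Assertion 1 gives a distinguished triangle $T\to X\to Y\to T[1]$ with $T\in\du_{\le a}$ and $Y\in\cu_{w\ge a}$. As $a+1\le b$, both $X$ and $T[1]$ lie in $\cu_{w\le b}$. Hence so does $Y$.

3. The right weight lifting property lifts an element of $\cu'_{[a,b]}$ to $\cu_{w\le b}$. Then we apply assertion 2.
\end{proof}

For bounded $w$, assertion 2 holds for no subcategories other than those in (a).

\begin{pr}\label{pconv}
Let $w$ be bounded. Suppose that $w$ descends and that the conclusion of Theorem \ref{tcones}(2) holds whenever $b=a+1$. Then $\du=\lan\co(S)\ra$ for some class $S$ of $\hw$-morphisms.
\end{pr}
\begin{proof}
By Proposition \ref{pbw}(3), it suffices to show that every $T\in\du\cap\cu_{[0,n]}$ belongs to $\lan\du\cap\cu_{[0,1]}\ra$. We use induction on $n$, the case $n\le1$ being trivial.

Let $n\ge2$ and $X=w_{\le1}T\in\cu_{[0,1]}$. Then $L(X)\cong L(w_{\ge2}T)[-1]\in\cu'_{w'\ge1}$. So there is a distinguished triangle $U\to X\to Y\to U[1]$ with $U\in\du$ and $Y\in\cu_{[1,2]}$. It shows that $U\in\cu_{[0,1]}$.

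By the octahedron axiom, a cone $T'$ of $U\to X\to T$ is an extension of $w_{\ge2}T$ by $Y$. Thus $T'\in\du\cap\cu_{[1,n]}$, and the inductive assumption applies to $T'[-1]$.
\end{proof}

\section{Counterexamples and an application}\label{sex}

In \S\ref{scount} we show that descent does not imply weight lifting. In \S\ref{ssharp} we show that the restrictions in Theorems \ref{tcrit} and \ref{tcones} are needed. In \S\ref{scohn} we return to complexes over localized rings.

\subsection{Weight-exact localizations in which weights do not lift}\label{scount}

Fix a field $k$ and an integer $n\ge1$. Consider the $k$-linear category with objects $P_0,\dots,P_n,Q_1,\dots,Q_n$ that is generated by the morphisms
$$d_i:P_i\to P_{i-1},\qquad x_i,y_i:Q_i\to P_i\qquad(1\le i\le n),$$
subject to the relations
$$d_iy_i=0\quad(1\le i\le n),\qquad d_{i-1}d_i=0\quad(2\le i\le n).$$
Its additive hull $\au$ is the category of finitely generated projective modules over a finite-dimensional $k$-algebra. Let $\cu=K^b(\au)$, with the stupid weight structure.

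Let $E_i$ be the complex $P_i\to P_{i-1}\to\dots\to P_0$, with $P_i$ in degree $0$. For $i\ge1$, the morphism $d_i$ defines $\pi_i:P_i\to E_{i-1}$, and there is a distinguished triangle
\begin{equation}\label{etri}
P_i\xrightarrow{\pi_i}E_{i-1}\xrightarrow{\delta_i}E_i[1]\to P_i[1].
\end{equation}
Since $d_iy_i=0$, the morphism $y_i$ defines $\eta_i:Q_i\to E_i$. We put
$$T_i=\co\bigl((\eta_i,\pi_ix_i):Q_i\to E_i\oplus E_{i-1}\bigr),\qquad \du=\kar\lan T_1,\dots,T_n\ra.$$

\begin{theo}\label{tcount}
1. $w$ descends to $\cu'$, and the right weight lifting property holds.

2. $L(E_n)$ belongs to $\hw'$, but it is not isomorphic to $L(Y)$ for any $Y\in\cu_{w\ge1-n}$. In particular, the left weight lifting property fails.
\end{theo}
\begin{proof}
1. By the duals of Theorem \ref{tcrit}(3) and Proposition \ref{pfact}, it suffices to prove the following: for $Z\in\cu_{w\le m}$, every morphism $Z\to T_i$ factors through an element of $\du_{\le m+1}$.

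Since $T_i\in\du_{\le1}$, this is clear for $m\ge0$. For $m<0$ we have $Z\perp Q_i[1]$, so the morphism factors through $E_i\oplus E_{i-1}$. Hence it is enough to verify the following claim.
\begin{quote}
If $m<0$, $Z\in\cu_{w\le m}$ and $0\le j\le n$, then every morphism $Z\to E_j$ factors through an element of $\du_{\le m+1}$.
\end{quote}

Note first that $\delta_j$ factors through $T_j$. Indeed, $\delta_j\pi_j=0$, so the morphism $(0,\delta_j):E_j\oplus E_{j-1}\to E_j[1]$ kills $(\eta_j,\pi_jx_j)$.

We prove the claim by induction on $j$. For $j=0$ the morphism is zero. Let $j>0$. As $Z\perp P_j$, the triangle (\ref{etri}) shows that the morphism factors as
$$Z\to E_{j-1}[-1]\xrightarrow{\delta_j[-1]}E_j.$$
If $m=-1$, then the second arrow factors through $T_j[-1]\in\du_{\le0}$. If $m<-1$, then the inductive assumption applies to $Z[1]\to E_{j-1}$, so the first arrow factors through an element of $\du_{\le m+1}$.

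2. Since $L(Q_n)\cong L(E_n)\oplus L(E_{n-1})$, the object $L(E_n)$ lies in $\hw'$.

Let $K=k(t)$. For $0\le i\le n$ we define two $k$-linear functors on $\au$; objects and arrows that do not exist are to be ignored.
\begin{itemize}
\item $R_i$ takes values in free $k[t]$-modules. It sends $P_i$ and $Q_i$ to $k[t]$, and the other generating objects to $0$. On arrows, $x_i\mapsto1$ and $y_i\mapsto t$.
\item $F_i$ takes values in $K$-vector spaces. It sends $P_i,Q_i,P_{i+1},Q_{i+1}$ to $K$, and the other generating objects to $0$. On arrows,
$$x_i\mapsto1,\quad y_i\mapsto t,\quad d_{i+1}\mapsto1,\quad x_{i+1}\mapsto1,\quad y_{i+1}\mapsto0.$$
\end{itemize}
These assignments respect the relations. We have $F_n=R_n\otimes_{k[t]}K$, and for $i<n$ there is an exact sequence of functors
\begin{equation}\label{eseq}
0\to R_i\otimes_{k[t]}K\to F_i\to(R_{i+1}/tR_{i+1})\otimes_kK\to0.
\end{equation}
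We apply these functors to complexes termwise.

The complex $F_i(E_j)$ is zero for $j<i$, equals $K$ in degree $0$ for $j=i$, and is acyclic for $j>i$. It follows that all the $F_i(T_j)$ are acyclic. Indeed, on homology the morphism $F_i(Q_j)\to F_i(E_j)\oplus F_i(E_{j-1})$ is $t:K\to K$ for $j=i$, is $1:K\to K$ for $j=i+1$, and is $0\to0$ otherwise. So the functors $H_m\circ F_i$ factor through $L$.

Now let $L(Y)\cong L(E_n)$. Then $F_i(Y)$ is acyclic for $i<n$, and $H_0(F_n(Y))\ne0$. We show by descending induction on $i$ that
\begin{equation}\label{enonzero}
H_{i-n}\bigl(R_i(Y)\otimes_{k[t]}K\bigr)\ne0.
\end{equation}
For $i=n$ this has just been noted. Suppose that $i<n$ and that (\ref{enonzero}) holds for $i+1$. Put $m=i+1-n$ and $N=R_{i+1}(Y)$. The finitely generated $k[t]$-module $H=H_m(N)$ has positive rank, so $H/tH\ne0$. Since the terms of $N$ are free, $H/tH$ embeds into $H_m(N/tN)$. As $F_i(Y)$ is acyclic, (\ref{eseq}) gives
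$$H_{m-1}\bigl(R_i(Y)\otimes_{k[t]}K\bigr)\cong H_m(N/tN)\otimes_kK\ne0.$$
This completes the induction.

For $i=0$, (\ref{enonzero}) shows that $Y$ is not homotopy equivalent to a complex concentrated in degrees $\ge1-n$.
\end{proof}

\begin{rema}
Thus the two lifting properties are independent of each other. For $n=1$ the algebra is given by the quiver $\bullet\rightrightarrows\bullet\to\bullet$ with a single relation.

Take the direct sum, over all $n$, of these categories and of their opposites. This gives one weight-exact localization of a bounded weight structure in which neither $\cu'_{w'\ge0}$ lifts to $\cu_{w\ge-N}$, nor $\cu'_{w'\le0}$ lifts to $\cu_{w\le N}$, for any $N$.
\end{rema}

\subsection{On the sharpness of the positive results}\label{ssharp}

The first example shows that Theorem \ref{tcones}(3) fails for $a=b$. It also shows that Theorem \ref{tcones} cannot be reduced to the Ore case by changing $S$.

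\begin{exa}
Let $\au$ be the additive hull of the free $k$-linear category on $P\xrightarrow{u}Q\xrightarrow{v}P'$. Take $\cu=K^b(\au)$, $S=\{vu\}$ and $\du=\lan\co(vu)\ra$. The morphism $L(u)$ is a split monomorphism. So $L(\co(u))$ is a retract of $L(Q)$ and lies in $\hw'$.

Let $G$ be the functor that sends $P,Q,P'$ to $k$ and $u,v$ to $1$. Let $F$ be the functor that sends $Q$ to $k$ and $P,P'$ to $0$. Both invert $vu$. The complex $G(\co(u))$ is acyclic, whereas $F(\co(u))$ is not. If $L(Y)\cong L(\co(u))$ with $Y\in\au$, then $G(Y)=0$. This forces $Y=0$, which contradicts $F(Y)\ne0$. So $L(\co(u))$ does not lift to $\hw$.

Next, let $\du=\lan\co(S')\ra$ for some set $S'$ of $\au$-morphisms. The left Ore condition requires that for every $g\in S'$ and every $\au$-morphism $h$ with the same source there be $s\in S'$ and $f$ with $sh=fg$. The graded endomorphism ring of $\co(vu)$ is $k$, so the objects of $\du$ are direct sums of shifts of $\co(vu)$. Hence every element of $S'$ is a direct sum of an isomorphism and copies of $vu$, and some $g\in S'$ contains such a copy.

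Let $h$ be the projection onto the corresponding summand $P$, followed by $u$. Any $s\in S'$ with source $Q$ is invertible. So $sh=fg$ would imply that $u$ factors through $P'$, which is false. Thus $S'$ does not satisfy the left Ore condition.
\end{exa}

The second example shows that the boundedness assumption in Theorem \ref{tcrit}(3) is needed, even if $\du$ is thick and contains weight decompositions of its objects. Hence the condition on $K_0$ in Theorem \ref{tcrit}(4) is not redundant. We describe the dual situation.

\begin{exa}
Consider the ring
$$\Lambda=\Bigl\{\Bigl(\begin{pmatrix}a&b\\c&d\end{pmatrix},a'\Bigr)\in M_2(\z)\times\z:\ c\equiv0,\ a\equiv a'\pmod 6\Bigr\}$$
and its idempotents $e=(e_{11},1)$ and $f=1-e$. We have $\Lambda/\Lambda e\Lambda=\z/6$, so $\ff_2$ and $\ff_3$ are quotients of $\Lambda$.

For $p\in\{2,3\}$ the rings $e\Lambda_{(p)}e$ and $f\Lambda_{(p)}f$ are local. So for a finitely generated projective right $\Lambda$-module $M$ we have $M_{(p)}\cong(e\Lambda_{(p)})^r\oplus(f\Lambda_{(p)})^s$ for some $r,s$. Then $\rk_\z Me=2r+s$ and $\rk_\z Mf=r+s$. Hence
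\begin{equation}\label{erank}
\dim(M\otimes_\Lambda\ff_p)=s=2\rk_\z Mf-\rk_\z Me\quad\text{does not depend on }p.
\end{equation}

Let $\cu$ be the homotopy category of bounded below complexes of finitely generated projective $\Lambda$-modules, with the stupid weight structure. Let $\du$ consist of the objects isomorphic to complexes whose terms are summands of finite sums of copies of $e\Lambda$.

The rings $\Lambda$ and $e\Lambda e$ are noetherian. So $\cu$ and $\du$ are equivalent to the thick subcategories of their derived categories defined by finitely generated, bounded below homology. Thus both are idempotent complete, and $\du$ is thick in $\cu$. Stupid truncations give $\du=\du_{\le0}\star\du_{\ge1}$. By Lemma \ref{lweak}, (RF) holds and $w$ descends.

Put $P=f\Lambda$. Choose a resolution $N$ of $Pe$ by finitely generated projective $e\Lambda e$-modules, and let $G$ be a cone of $N\otimes_{e\Lambda e}e\Lambda\to P$. The complex $Ge$ is acyclic, so $\du\perp G$. Hence
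$$\cu(G,G)\cong\cu(P,G)=H_0(G)f=\z/6.$$
So $3\id_G$ is idempotent; let $G_2$ be its image. Then $L(G_2)$ is a retract of $L(G)\cong L(P)$, and it lies in $\hw'$.

The functors $-\otimes_\Lambda\ff_p$ kill $\du$, and $G\otimes_\Lambda\ff_p\simeq\ff_p$. Therefore every $Y$ with $L(Y)\cong L(G_2)$ satisfies $Y\otimes_\Lambda\ff_2\simeq\ff_2$ and $Y\otimes_\Lambda\ff_3\simeq0$. For a bounded complex $Y$ these two complexes have equal Euler characteristics by (\ref{erank}). Thus $L(G_2)$ does not lift to $\cu_-$, and the right weight lifting property fails.
\end{exa}

\subsection{On complexes over non-commutative localizations}\label{scohn}

Let $\sigma$ be a set of morphisms between finitely generated projective modules over a ring $R$. Let $R\to\sigma^{-1}R$ be the universal (Cohn) localization, and write $\sigma^{-1}$ for the base change functor. Take for $\cu$ the homotopy category of bounded complexes of finitely generated projective $R$-modules, and put $\du=\lan\co(\sigma)\ra$. We use two results of Neeman and Ranicki \cite{nr}.
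\begin{itemize}
\item The functor $\sigma^{-1}$ factors through $\cu'$, and $\cu'(L(P),L(Q))\cong\operatorname{Hom}(\sigma^{-1}P,\sigma^{-1}Q)$ for all finitely generated projective $P,Q$ (see also \cite{bsloc}).
\item If $\operatorname{Tor}^R_i(\sigma^{-1}R,\sigma^{-1}R)=0$ for all $i>0$, then every bounded complex of modules of the form $\sigma^{-1}P$ is homotopy equivalent to $\sigma^{-1}X$ for some $X\in\cu$ \cite[Theorem 0.2]{nr}.
\end{itemize}
The following corollary adds control of degrees to the second statement. Related chain-level methods for rings go back to Vogel \cite[\S5]{vogel}.

\begin{coro}\label{ccohn}
Let $a<b$, and let $M$ be a complex of projective $\sigma^{-1}R$-modules concentrated in degrees $a,\dots,b$. If $M\simeq\sigma^{-1}X$ for some $X\in\cu$, then $X$ can be chosen to be concentrated in degrees $a,\dots,b$.

In particular, such an $X$ exists if the above $\operatorname{Tor}$-groups vanish and the terms of $M$ are of the form $\sigma^{-1}P$.
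\end{coro}
\begin{proof}
By Theorem \ref{tcones}(3) it suffices to prove that $L(X)\in\cu'_{[a,b]}$.

Suppose that $L(X)\in\cu'_{w'\ge m}$ for some $m<a$. By Theorem \ref{tcones}(1) we may assume that $X$ is concentrated in degrees $\ge m$. The identity of $\sigma^{-1}X$ is homotopic to a chain map that vanishes in degree $m$. So the differential $X_{m+1}\to X_m$ becomes a split epimorphism over $\sigma^{-1}R$, and hence in $\cu'$.

The composition $X_{m+1}[m]\to X_m[m]\to X$ is null-homotopic. Therefore $L$ kills the inclusion $X_m[m]\to X$. Thus $L(X)$ is a retract of the image of the quotient complex, which lies in $\cu'_{w'\ge m+1}$.

By induction, $L(X)\in\cu'_{w'\ge a}$. The dual argument gives $L(X)\in\cu'_{w'\le b}$.
\end{proof}

\end{document}
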